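\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Independence complexes of ternary graphs]{Domination, recoloring, and the independence complexes of ternary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in graph theoretic terms the homotopy type of the independence complex of every graph with no induced cycle of length divisible by three. The complex is contractible if and only if some independent set is dominated by no independent set. Otherwise it is a homotopy sphere, whose dimension is given by a signed count of recoloring classes of $3$-colorings. This answers a question of Eom, Kim and Kim, which goes back to Ehrenborg and Hetyei in the case of forests. The main tool is an identity for the square of the Euler characteristic.
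\end{abstract}

\maketitle

\section{Introduction}

This paper is about the independence complex of a {\it ternary} graph, that is, of a graph with no induced cycle of length divisible by three. We show that domination between independent sets decides whether this complex is contractible, and that its dimension as a homotopy sphere is determined by $3$-colorings.

The problem starts with forests. Ehrenborg and Hetyei~\cite{EH} showed that the independence complex of a forest is contractible or a homotopy sphere, and they asked which case occurs and what the dimension is. Marietti and Testa~\cite{MT} answered both questions by means of their cores. The hereditary class in which the two questions make sense is now known to be the class of ternary graphs. A cycle of length divisible by three gives a wedge of two spheres, whereas for a ternary graph:
\begin{enumerate}
\item[-] the reduced Euler characteristic is $0$ or $\pm1$ (Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS});
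\item[-] the total Betti number is at most one (Zhang and Wu~\cite{ZW});
\item[-] the complex is contractible or a homotopy sphere (Kim~\cite{K}).
\end{enumerate}
The first two statements were conjectured by Kalai and Meshulam, and the third by Engstr\"om. Eom, Kim and Kim~\cite[Question~1.1]{EKK} ask which homotopy type a given ternary graph has.

Graph theoretic answers were known for special classes. Recent descriptions of the trees with contractible independence complex are in~\cite{PV} and~\cite{B+}. In~\cite{EKK} the dimension formula of~\cite{MT} is extended to graphs whose cycles all have length $2$ modulo $3$. For arbitrary ternary graphs, Faridi and Holleben~\cite{FH} express the dimension through the regularity of the edge ideal, and through sequences of links and deletions selected by their homology.

Here we answer both questions for every ternary graph $G$. First, the independence complex of $G$ is contractible if and only if {\it some maximal independent set meets every maximal independent set}. Equivalently, some independent set is dominated by no independent set. This condition is a familiar sufficient condition for contractibility in all graphs; what we prove is that in ternary graphs it is necessary.

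Second, let $\kappa(H)$ be the number of proper $3$-colorings of a graph $H$, counted up to recoloring one vertex at a time. Then
$$
\sum_{H}(-1)^{|V(H)|}\kappa(H)=
\begin{cases}
0 & \text{if the complex is contractible,}\\
(-1)^k(k+1) & \text{if it is homotopy equivalent to } S^k,
\end{cases}
$$
where $H$ runs over the induced subgraphs of $G$ in which exactly one component has an edge. Conversely, if $G$ is connected and has an edge, then $\kappa(G)$ is an explicit linear function of the graded Betti numbers of the edge ideal.

We also characterize by domination the induced subgraphs that carry the sphere, and we show that only finitely many minimal ones occur in each dimension. The three theorems quoted above are not used: they follow from our argument in a few lines.

Two things are left open. Our answers do not give a polynomial time algorithm. Moreover, we do not settle the question, recorded in~\cite{CSSS}, of whether all ternary graphs are $3$-colorable; we show that it is equivalent to a strict inequality among Betti numbers, and we prove the weak inequality.

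The sections are arranged as follows.

Section~\ref{notation} fixes the notation. Section~\ref{domination} introduces domination between independent sets, and Section~\ref{euler} relates it to the Euler characteristic of an arbitrary graph. In Section~\ref{complex} we prove the criterion for contractibility. Section~\ref{cores} deals with cores. In Section~\ref{colorings} we prove the formula for the dimension.

\section{Notation and background}\label{notation}

Throughout, $G=(V,E)$ is a finite simple graph. For $S\subset V$, we write $G[S]$ for the induced subgraph and $N(S)$ for the set of vertices having a neighbor in $S$. We put $N(v):=N(\{v\})$ and $N[v]:=N(v)\cup\{v\}$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

The {\it independence complex} $\Delta(S)$ consists of the independent subsets of $S$, including the empty set. The complex $\Delta(\emptyset)=\{\emptyset\}$ is the sphere $S^{-1}$, and it is not contractible. Homology is reduced, with integer coefficients. We let
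$$ f(S):=\sum_{A\in\Delta(S)}(-1)^{|A|}, $$
so that $-f(S)$ is the reduced Euler characteristic of $\Delta(S)$. If $G[S]$ has an isolated vertex, then $\Delta(S)$ is a cone and $f(S)=0$.

An {\it elementary collapse} removes a nonempty face that is properly contained in exactly one face, together with that face. A complex is {\it collapsible} if elementary collapses reduce it to a vertex.

If $v\notin S$, then $\Delta(S+v)$ is the union of $\Delta(S)$ and the cone with apex $v$ over $\Delta(S\setminus N(v))$. Hence
\begin{equation}\label{rec}
f(S+v)=f(S)-f(S\setminus N(v)).
\end{equation}
The same decomposition gives the following standard facts.

\begin{lemma}\label{standard}
Let $v\notin S$ and $L:=S\setminus N(v)$.
\begin{enumerate}
\item If $\Delta(L)$ is collapsible, then $\Delta(S+v)$ collapses onto $\Delta(S)$.
\item If $\Delta(S)$ is contractible, then $\Delta(S+v)$ is homotopy equivalent to the suspension of $\Delta(L)$.
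\item If $\Delta(S+v)$ is contractible, then the inclusion $\Delta(L)\subset\Delta(S)$ induces an isomorphism in homology.
\end{enumerate}
\end{lemma}

\section{Domination}\label{domination}

In this section we define domination between independent sets and we record two known facts about it, with their short proofs.

\begin{definition}
Let $X$ and $J$ be independent sets. We say that $J$ {\it dominates} $X$ if $X\subset N(J)$. We call $X$ {\it free} if no independent set dominates it.
\end{definition}

If $J$ dominates $X$, then $J\cap X=\emptyset$. The empty set is never free, and an isolated vertex forms a free set.

The use of domination of independent sets to bound connectivity goes back to Aharoni and Haxell~\cite{AH} and Meshulam~\cite{Me}. The complex in the next lemma is Barmak's {\it star cluster} of $X$, whose contractibility is proved in~\cite{Ba}.

\begin{lemma}\label{cluster}
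Let $X$ be a nonempty independent set. The independent sets that do not dominate $X$ form a collapsible subcomplex of $\Delta(V)$. In particular, if $X$ is free, then $\Delta(V)$ is collapsible.
\end{lemma}

\begin{proof}
Group the faces $J$ of this subcomplex according to $A=J\setminus X$. For each $A$ that occurs, the set $X_A:=X\setminus N(A)$ is nonempty, and the faces in the group are all the sets $A\cup Z$ with $Z\subset X_A$. Choose $x_A\in X_A$, and pair $A\cup Z$ with $(A\cup Z)+x_A$ for $Z\subset X_A-x_A$. Remove the pairs by decreasing $|A|$, and for each $A$ by decreasing $|Z|$, stopping before the last pair $\emptyset\subset\{x_\emptyset\}$. Each removal is an elementary collapse.
\end{proof}

The next lemma is the only way in which the lengths of cycles enter this paper. It appears as~\cite[2.6]{CSSS}, where it is said to have been found several times. Given a proper coloring $c$ of a graph with colors in $\mathbb Z/3$, we direct each edge from its end of color $i$ to its end of color $i+1$. We call this the {\it orientation of $c$}.

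\begin{lemma}\label{cyclic}
Let $G$ be ternary.
\begin{enumerate}
\item The orientation of any proper $3$-coloring of an induced subgraph of $G$ is acyclic.
\item If $X,I,J$ are independent sets with $X\subset N(I)$, $I\subset N(J)$ and $J\subset N(X)$, then $X=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every directed cycle has length divisible by three. A shortest one is induced, since a chord would close a shorter directed cycle.

\noindent
(2) The three sets are pairwise disjoint. Color them $0,1,2$, in this order. Every vertex of $X\cup I\cup J$ has an outgoing edge, so this set is empty by~(1).
\end{proof}

\section{Domination and Euler characteristics}\label{euler}

In this section $G$ is an arbitrary graph. The point of departure is that the signed number of sets dominating $X$ does not depend on $X$.

\begin{lemma}\label{count}
For every independent set $X$ we have
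$$ \sum_{J\in\Delta(V),\; X\subset N(J)}(-1)^{|J|}=f(V). $$
In particular, if $f(V)\neq0$, then $G$ has no free set.
\end{lemma}

\begin{proof}
The sum $\sum_{Z\subset X\setminus N(J)}(-1)^{|Z|}$ equals $1$ if $X\subset N(J)$, and $0$ otherwise. Moreover $Z\cap N(J)=\emptyset$ if and only if $J\subset V\setminus N(Z)$. Hence the left-hand side equals
$$ \sum_{Z\subset X}(-1)^{|Z|}f(V\setminus N(Z)). $$
Since $Z$ is independent, its elements are isolated vertices of $G[V\setminus N(Z)]$. So all terms with $Z\neq\emptyset$ vanish.
\end{proof}

\begin{theorem}\label{square}
For every graph,
$$ f(V)^2=1+\sum_{\emptyset\neq J\in\Delta(V)}(-1)^{|J|}f(N(J)). $$
\end{theorem}

\begin{proof}
Sum $(-1)^{|X|+|J|}$ over all pairs of independent sets with $X\subset N(J)$. If we sum over $J$ first, we get $f(V)^2$ by Lemma~\ref{count}. If we sum over $X$ first, we get $\sum_J(-1)^{|J|}f(N(J))$, and the term $J=\emptyset$ equals $1$.
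\end{proof}

\begin{example}
For a triangle, $f(V)=-2$. The nonempty independent sets are the three vertices, and the neighborhood of each is an edge, on which $f=-1$. The identity reads $4=1+3$.
\end{example}

\section{The independence complex of a ternary graph}\label{complex}

From now on $G$ is ternary. In this section we combine the two preceding ones to decide when $\Delta(V)$ is contractible.

\begin{lemma}\label{key}
If $X$ is a nonempty independent set and $f(N(X))\neq0$, then $X$ is free.
\end{lemma}

\begin{proof}
Suppose that $I$ dominates $X$. Then so does $I\cap N(X)$, and we may assume that $I\subset N(X)$. By Lemma~\ref{count}, applied to the graph $G[N(X)]$, some independent set $J\subset N(X)$ dominates $I$. This contradicts Lemma~\ref{cyclic}(2).
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{main}
Let $G$ be a ternary graph. Then $f(V)\in\{0,1,-1\}$, and the following are equivalent:
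\begin{enumerate}
\item $\Delta(V)$ is contractible;
\item $\Delta(V)$ is collapsible;
\item $f(V)=0$;
\item $G$ has an even number of independent sets;
\item $G$ has a free set;
\item some maximal independent set meets every maximal independent set;
\item there is a nonempty independent set $X$ such that $\Delta(N(X))$ is not contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
If $f(V)\neq0$, then there is no free set by Lemma~\ref{count}. By Lemma~\ref{key} every term of the sum in Theorem~\ref{square} vanishes, so $f(V)^2=1$. This proves the first assertion, and with it the equivalence of (3) and (4).

Let $(7')$ be the statement that $f(N(X))\neq0$ for some nonempty independent set $X$. Theorem~\ref{square} gives $(3)\Rightarrow(7')$, Lemma~\ref{key} gives $(7')\Rightarrow(5)$, and Lemma~\ref{cluster} gives $(5)\Rightarrow(2)$. The implications $(2)\Rightarrow(1)\Rightarrow(3)$ are clear. The equivalence of (1) and (3) for the ternary graph $G[N(X)]$ shows that $(7')$ is the same as (7).

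It remains to compare (5) and (6). An independent set $X$ is dominated if and only if it is disjoint from some maximal independent set. Indeed, a maximal independent set dominates every independent set disjoint from it, and any set dominating $X$ extends to a maximal one, which still dominates $X$. Finally, every independent set containing a free set is free.
\end{proof}

Call a set $S\subset V$ {\it spherical} if $\Delta(S)$ is not contractible. The first assertion of the next corollary is the theorem of Kim~\cite{K}, and the list of cases is also found in~\cite{K} and~\cite{FH}.

\begin{cor}\label{cases}
If $S$ is spherical, then $\Delta(S)$ is homotopy equivalent to a sphere. Denote its dimension by $d(S)-1$, so that $f(S)=(-1)^{d(S)}$.

For any $S\subset V$ and $v\notin S$, put $L:=S\setminus N(v)$. Either none of $L$, $S$, $S+v$ is spherical, or exactly two are, and then one of the following holds:
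\begin{enumerate}
\item[(a)] $S$ and $S+v$ are spherical, and $\Delta(S+v)$ collapses onto $\Delta(S)$;
\item[(b)] $L$ and $S+v$ are spherical, and $d(S+v)=d(L)+1$;
\item[(c)] $L$ and $S$ are spherical, and $d(S)=d(L)$.
\end{enumerate}
\end{cor}

\begin{proof}
The three terms of (\ref{rec}) lie in $\{0,1,-1\}$, so none or two of them are nonzero. If $S+v$ is spherical, then one of $\Delta(L)$ and $\Delta(S)$ is collapsible, and the other is a homotopy sphere by induction on $|S|$. All the assertions now follow from Lemma~\ref{standard}.
\end{proof}

\begin{example}
Join two disjoint pentagons by an edge $ab$. This graph has no leaf and no isolated vertex, so the reductions of~\cite{MT} do not apply. Let $X$ consist of the four other neighbors of $a$ and $b$. Then $N(X)$ induces three disjoint edges, and $\Delta(N(X))$ is the boundary of an octahedron. Hence the independence complex is collapsible.
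\end{example}

\begin{example}
One cycle of length divisible by three is enough to break the criterion. Let $H$ be the complement of the path $1,2,3,4,5$. Its induced cycles are one triangle and one square. Its independence complex is the path, which is contractible. However $H$ has no free set: the maximal independent sets $\{1,2\}$ and $\{2,3\}$ are dominated by $\{5\}$, while $\{3,4\}$ and $\{4,5\}$ are dominated by $\{1\}$.
\end{example}

\section{Cores}\label{cores}

A non-contractible independence complex of a forest collapses onto the boundary of a cross-polytope~\cite{MT}. In this section we describe the subcomplexes that play this role for a ternary graph. Our cores carry the sphere itself, whereas those of~\cite{MT} are what is left after the suspensions have been removed.

\begin{definition}
Let $S\subset T\subset V$. We say that $S$ {\it controls} $T$ if every independent subset of $T$ is dominated by an independent subset of $S$. A {\it core} of $T$ is a minimal set that controls $T$.
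\end{definition}

By Theorem~\ref{main}, a set has a core if and only if it is spherical.

\begin{theorem}\label{control}
For $S\subset T\subset V$, the following are equivalent:
\begin{enumerate}
\item $S$ controls $T$;
\item every set $W$ with $S\subset W\subset T$ is spherical;
\item $T$ is spherical and $\Delta(T)$ collapses onto $\Delta(S)$;
\item the inclusion $\Delta(S)\subset\Delta(T)$ induces a nonzero map in homology.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then no graph $G[W]$ as in (2) has a free set, so (2) follows from Theorem~\ref{main}. If (2) holds, then deleting the vertices of $T\setminus S$ one at a time always falls under case (a) of Corollary~\ref{cases}, which gives (3). Clearly (3) implies (4).

Suppose that (1) fails, and let $X\subset T$ be an independent set dominated by no face of $\Delta(S)$. By Lemma~\ref{cluster} for the graph $G[T]$, the complex $\Delta(S)$ lies in a collapsible subcomplex of $\Delta(T)$. So (4) fails.
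\end{proof}

By condition (3), control is transitive. Hence a core $C$ of any set is also a core of itself. By condition (2), no set $C-v$ with $v\in C$ is spherical. It follows from Corollary~\ref{cases} that $C\setminus N[v]$ is spherical, with
\begin{equation}\label{step}
d(C\setminus N[v])=d(C)-1 .
\end{equation}
We obtain a counterpart of the resolutions of~\cite{MT}. It may also be seen as a form of the filtrations of~\cite{FH} in which no homology has to be computed.

\begin{cor}
Suppose that $V$ is spherical. Starting from $V$, repeatedly pass to any core and delete the closed neighborhood of any of its vertices. Whatever the choices, the empty set is reached after exactly $d(V)$ steps. \hfill$\Box$
\end{cor}

For general graphs, the minimal induced subgraphs carrying homology in a given dimension can be arbitrarily large, as the complements of cycles show. This does not happen for ternary graphs.

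\begin{lemma}\label{lower}
Let $T$ be spherical and $U\subset T$. Suppose that $T\setminus B$ is not spherical for any nonempty $B\subset U$. Then $|U|\leq d(T)$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, the case $U=\emptyset$ being clear. Let $u\in U$ and $T':=T\setminus N[u]$. By Corollary~\ref{cases}, $T'$ is spherical and $d(T')=d(T)-1$. Let $B\subset U-u$ be nonempty. Neither $T\setminus B$ nor $(T\setminus B)-u$ is spherical, so $T'\setminus B$ is not spherical either. Taking singletons for $B$ shows that $U-u\subset T'$. We conclude by applying the inductive hypothesis to $T'$ and $U-u$.
\end{proof}

\begin{theorem}\label{finite}
A core $C$ with $d(C)=d$ has at most $d(d+3)/2$ vertices.
\end{theorem}

\begin{proof}
If $d=0$, then $C=\emptyset$. Otherwise choose $v\in C$, let $L:=C\setminus N[v]$, let $C'$ be a core of $L$, and put $U:=(C-v)\setminus C'$. By (\ref{step}) we have $d(C')=d-1$. By induction on $d$, it suffices to show that $|U|\leq d$.

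Let $B\subset U$ be nonempty, and pick $u\in B$. The set $C'$ controls $L-u$. Since $C-u$ is not spherical, Lemma~\ref{standard}(3) shows that $\Delta(L-u)\subset\Delta(C-u-v)$ induces an isomorphism in homology. By Theorem~\ref{control}, the set $C'$ therefore controls $C-u-v$. We have
$$ C'\subset L\setminus B\subset(C\setminus B)-v\subset C-u-v, $$
so both $L\setminus B$ and $(C\setminus B)-v$ are spherical. By Corollary~\ref{cases}, the set $C\setminus B$ is not spherical. Now Lemma~\ref{lower} gives $|U|\leq d$.
\end{proof}

The bound is attained by an edge for $d=1$, and by a pentagon for $d=2$.

\section{Colorings and the dimension of the sphere}\label{colorings}

In this section we obtain a formula for $d(V)$ that involves no choices and no recursion.

A {\it coloring} is a proper vertex coloring with colors in $\mathbb Z/3$. Two colorings of a graph $H$ are {\it equivalent} if they are joined by a sequence of colorings in which consecutive terms differ at one vertex. Let $\kappa(H)$ be the number of equivalence classes. Thus $\kappa(H)>0$ if and only if $H$ is $3$-colorable, and deleting an isolated vertex does not change $\kappa(H)$. A {\it sink} of a coloring is a vertex with no outgoing edge in its orientation.

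Fix a vertex $v$ of $H$. We call a coloring $c$ {\it rooted} if $c(v)=0$ and no vertex other than $v$ is a sink. The next lemma rests on the standard description of recoloring as turning sinks into sources and back; see~\cite{P} and~\cite{CHJ}.

\begin{lemma}\label{rooted}
Let $H$ be a connected ternary graph with at least one edge. Every equivalence class of colorings of $H$ contains exactly one rooted coloring.
\end{lemma}

\begin{proof}
A vertex can be recolored only if all its neighbors have the same color. So a recoloring step either adds $1$ to the color of a sink, which becomes a source, or subtracts $1$ from the color of a source, which becomes a sink. We say that the vertex is raised or lowered. All the orientations involved are acyclic by Lemma~\ref{cyclic}(1).

{\bf Existence.} Raise sinks other than $v$ for as long as possible. Between two raisings of a vertex, each of its neighbors must be raised. Since $v$ is never raised and $H$ is connected, the process stops, and then no vertex other than $v$ is a sink. By acyclicity we can also raise every vertex once, each after all its out-neighbors. This adds $1$ to all colors and restores the orientation. Doing so at most twice, we arrange that $v$ has color $0$.

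{\bf Uniqueness.} Let $c$ and $c'$ be equivalent rooted colorings. Along a sequence leading from $c$ to $c'$, let $t(x)$ be the number of raisings of $x$ minus the number of lowerings. For an edge $xy$, put $\varepsilon_c(x,y)=1$ if $c$ directs it from $x$ to $y$, and $\varepsilon_c(x,y)=-1$ otherwise. Checking one step at a time, we find
$$ \varepsilon_{c'}(x,y)-\varepsilon_c(x,y)=2\bigl(t(x)-t(y)\bigr). $$
Hence $t(x)>t(y)$ forces $\varepsilon_c(x,y)=-1$. So in the orientation of $c$ no edge leaves the set where $t$ is largest. This set contains a sink of $c$, and therefore it contains $v$. Exchanging $c$ and $c'$ shows that $t$ is also smallest at $v$. Thus $t$ is constant. Since $c'\equiv c+t \pmod 3$ and $c'(v)=c(v)$, we get $c'=c$.
\end{proof}

Rooted colorings are counted by an expression that is cubic in $f$. The proof computes, in two ways, the Euler characteristic of the part of the homomorphism complex $\mathrm{Hom}(G[W],K_3)$ of~\cite{BK} in which the color of $v$ is fixed.

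\begin{lemma}\label{cubic}
Let $v\in W\subset V$, and suppose that $G[W]$ has no isolated vertex. The number of rooted colorings of $G[W]$ is
$$ \sum_{S\subset W-v}(-1)^{|S|}f(S\setminus N(v))\,f(S)^2 . $$
\end{lemma}

\begin{proof}
Expand the product as a sum over triples $(A_0,A_1,A_2)$ of independent subsets of $S$ with $A_0\cap N(v)=\emptyset$. After summing over $S$, only the triples with union $W-v$ survive, each with the sign
$$ (-1)^{|A_0|+|A_1|+|A_2|-|W-v|}. $$
Give $v$ the list $\{0\}$, and give every other vertex $x$ the list $\{i : x\in A_i\}$. The surviving triples correspond to the assignments of nonempty lists in $\mathbb Z/3$ in which $v$ has the list $\{0\}$ and adjacent vertices have disjoint lists.

Since no vertex is isolated, no list has three elements. So the list of $x$ is $\{c(x)\}$ or $\{c(x),c(x)+1\}$ for a unique $c(x)$. The map $c$ is a coloring with $c(v)=0$. The set $D$ of vertices with lists of size two consists of sinks of $c$ other than $v$, and the sign above is $(-1)^{|D|}$.

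Conversely, every such pair $(c,D)$ gives disjoint lists on each edge. Indeed, if the edge is directed from $x$ to $y$, then $x$ is not a sink and has the list $\{c(x)\}$, while the list of $y$ lies in $\{c(x)+1,c(x)+2\}$.

For fixed $c$, the sum of $(-1)^{|D|}$ over $D$ is $1$ if $c$ is rooted, and $0$ otherwise.
\end{proof}

Define
$$
w(S):=\begin{cases}(-1)^{d(S)}d(S) & \text{if $S$ is spherical,}\\ 0 & \text{otherwise.}\end{cases}
$$
The function $w$ satisfies the recursion (\ref{rec}) up to an error, and this error is also cubic in $f$.

\begin{lemma}\label{error}
Let $v\notin S$ and $L:=S\setminus N(v)$. Then
$$ w(S)-w(S+v)=w(L)+f(L)-f(L)f(S)^2 . $$
\end{lemma}

\begin{proof}
We go through the cases of Corollary~\ref{cases}. If $L$ is not spherical, then $w(S)=w(S+v)$ and both sides vanish. In case (b) we have $f(S)=w(S)=0$ and $w(S+v)=-f(L)(d(L)+1)$, so both sides equal $w(L)+f(L)$. In case (c) we have $w(S+v)=0$, $w(S)=w(L)$ and $f(S)^2=1$, so both sides equal $w(L)$.
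\end{proof}

Let $\mathcal W$ be the family of sets $W\subset V$ such that exactly one component of $G[W]$ has an edge. The following is our second main result.

\begin{theorem}\label{dimension}
Let $G$ be a ternary graph. Then
\begin{equation}\label{formula}
\sum_{W\in\mathcal W}(-1)^{|W|}\kappa(G[W])=
\begin{cases}
0 & \text{if $\Delta(V)$ is contractible,}\\
(-1)^k(k+1) & \text{if $\Delta(V)\simeq S^k$.}
\end{cases}
\end{equation}
In particular, for $V\neq\emptyset$ the left-hand side determines the homotopy type of $\Delta(V)$.
\end{theorem}

\begin{proof}
We claim that for every $W\subset V$,
\begin{equation}\label{inverse}
-\sum_{T\subset W}(-1)^{|T|}w(T)=
\begin{cases}
\kappa(G[W]) & \text{if } W\in\mathcal W,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Deleting an isolated vertex of $G[W]$ changes neither side, since $w(T)=0$ whenever $T$ contains that vertex. Both sides vanish for $W=\emptyset$. So we may assume that $W$ is nonempty and that $G[W]$ has no isolated vertex.

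Choose $v\in W$, and write $L_S:=S\setminus N(v)$. Pairing $S$ with $S+v$ and using Lemma~\ref{error}, we see that the left-hand side of (\ref{inverse}) equals
$$ \sum_{S\subset W-v}(-1)^{|S|}f(L_S)f(S)^2\;-\sum_{S\subset W-v}(-1)^{|S|}\bigl(w(L_S)+f(L_S)\bigr). $$
The second sum vanishes, because adding a fixed neighbor of $v$ to $S$, or removing it, changes the sign and does not change $L_S$. By Lemma~\ref{cubic}, the first sum is the number of rooted colorings of $G[W]$.

If $G[W]$ is connected, this number is $\kappa(G[W])$ by Lemma~\ref{rooted}. If $G[W]$ is disconnected, it is zero, since by acyclicity every coloring has a sink in each component. This proves (\ref{inverse}).

M\"obius inversion of (\ref{inverse}) over the subsets of $V$ shows that the left-hand side of (\ref{formula}) equals $-w(V)$, as required.
\end{proof}

\begin{example}
Let $G$ be a pentagon. The family $\mathcal W$ contains $5$ sets of size two, $10$ of size three and $5$ of size four. They all induce forests, for which $\kappa=1$. It also contains $V$. The $30$ colorings of the pentagon form two classes, according to the direction in which four of the five edges point. The sum is $5-10+5-2=-2$, so the independence complex is a homotopy circle.
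\end{example}

We end by reading (\ref{inverse}) in the other direction. Let $\beta_{i,j}(G)$ be the graded Betti numbers of the quotient of a polynomial ring over a field by the ideal generated by the monomials $x_ux_v$, for $uv\in E$. Hochster's formula (see~\cite{MS}) states that $\beta_{i,j}(G)$ is the sum of the dimensions of the groups $\tilde H_{j-i-1}(\Delta(T))$, taken over that field, for $|T|=j$. For a ternary graph, $\beta_{i,j}(G)$ is therefore the number of spherical sets $T$ with $|T|=j$ and $d(T)=j-i$. Taking $W=V$ in (\ref{inverse}) gives the following.

\begin{cor}\label{betti}
Let $G$ be a connected ternary graph with at least one edge. Then
$$ \kappa(G)=\sum_{i,j}(-1)^{i+1}(j-i)\,\beta_{i,j}(G). $$
In particular this sum is nonnegative, and it is positive if and only if $G$ is $3$-colorable. \hfill$\Box$
\end{cor}

Bonamy, Charbit and Thomass\'e~\cite{BCT} proved that ternary graphs have bounded chromatic number. By Corollary~\ref{betti}, three colors suffice for all of them if and only if the sum above never vanishes. We have not been able to decide whether this is so.

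\end{document}
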